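\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,geometry,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
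\newcommand{\cL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Sn}{S^{\langle n\rangle}}
\newcommand{\Ksp}{K^{\mathsf{sp}}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\St}{\operatorname{\mathsf{St}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Ind}{\operatorname{\mathsf{Ind}}}
\newcommand{\ind}{\operatorname{\mathsf{index}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[A higher resolution theorem and cluster tilting]{A resolution theorem for higher $K$-groups with applications to cluster tilting}
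\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quillen's Resolution Theorem computes the $K$-theory of an exact category from a subcategory that is closed under extensions and kernels of deflations. We first prove a resolution theorem in which closure under extensions is dropped, and kernels need only have proper resolutions of length less than $n$. The $K$-theory is then recovered from the $(n+2)$-term exact sequences in the subcategory, by means of the $n$-dimensional Waldhausen construction.

Second, we deduce that all the $K$-groups of an exact category, or of a stable $\infty$-category, are computed in this way by any $n$-cluster tilting subcategory. Results of this kind were known for $K_0$, through the work of Palu, Fedele and Ogawa--Shah on the index.

Third, we define higher algebraic $K$-theory for the $n$-exact categories of Jasso, and prove a Gillet--Waldhausen theorem for it. We also show that every element of $K_1$ is given by a pair of $n$-exact sequences with the same terms.
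\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Many computations in algebraic $K$-theory begin by discarding objects. Let $\E$ be an exact category, and let $\X$ be an additive subcategory such that each object of $\E$ has a finite resolution by objects of $\X$. If $\X$ is closed under extensions and under kernels of deflations, then $K_0(\X)\cong K_0(\E)$ by a theorem of Grothendieck (see \cite[Ch.~VIII]{Bas68}). Quillen \cite[\S4]{Qui73} showed that the same is true of every $K_i$, and Saunier \cite{Sau23} carried this over to exact $\infty$-categories. The two closure conditions ensure that the short exact sequences in $\X$ see enough of $\E$.

The $n$-cluster tilting subcategories of Iyama \cite{Iya07} provide resolutions of a different kind. Every object has a resolution of length at most $n-1$ by such a subcategory $\X$. For $n\geq2$, however, $\X$ is not in general closed under kernels of deflations, and all of its short exact sequences split. Their place is taken by sequences with $n+2$ terms, which are axiomatized in the $n$-exact categories of Jasso \cite{Jas16} and the $(n+2)$-angulated categories of Geiss--Keller--Oppermann \cite{GKO13}.

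In degree zero this situation is well understood. Ogawa and Shah \cite[Thm.~A]{OS24} extended Grothendieck's theorem to extriangulated categories. They applied it to a relative structure, where it identifies a Grothendieck group with $\Ksp_0(\X)$ by way of the index \cite{Pal08,Jor21}. Generalizing results of Palu \cite{Pal09} and Fedele \cite{Fed21}, they also recovered $K_0$ of a triangulated category by imposing on $\Ksp_0(\X)$ the relations given by $(n+2)$-angles \cite[\S5.3]{OS24}; see also \cite{OS24b}. One would like to know whether the higher $K$-groups are determined in the same way. The constructions of Quillen and Waldhausen cannot decide this, since they see only the split structure on $\X$.

Our first goal is a resolution theorem that covers both situations in all degrees. Call a deflation $X\defl C$ \emph{proper} if every morphism from an object of $\X$ to $C$ factors through it, and call a resolution proper if it is built from proper deflations. Splicing a conflation $C\infl X_1\defl X_0$ with a proper resolution of $C$ of length $n-1$ gives a complex
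\[
X_{n+1}\lra X_n\lra\cdots\lra X_1\lra X_0
\]
in $\X$, which we call \emph{admissible}. There is a simplicial category $\Sn_\bullet(\X)$ whose $m$-simplices attach an object of $\X$ to each $n$-dimensional face of $\Delta^m$, and an admissible complex to each $(n+1)$-dimensional face; see Definition~\ref{def:admissible}. We write $\iota$ for the maximal subgroupoid.

\begin{mainthm}[Theorem~\ref{thm:resolution}]\label{thmA}
Let $n\geq1$. Let $\X$ be an additive subcategory of an exact $\infty$-category $\E$, both weakly idempotent complete. Suppose that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item every object of $\E$ has a finite $\X$-resolution; and
\item the kernel of each deflation between objects of $\X$ has a proper $\X$-resolution of length at most $n-1$.
\end{enumerate}
Then $\Omega^n|\iota\Sn_\bullet(\X)|\simeq\Omega^\infty K(\E)$. In particular, $\pi_{n+i}|\iota\Sn_\bullet(\X)|\cong K_i(\E)$ for all $i\geq0$.
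\end{mainthm}

For $n=1$, this is Quillen's theorem with closure under extensions removed. For larger $n$ it applies, for instance, to every Artin algebra, with $\X$ the additive closure of a single module (Example~\ref{ex:artin}).

Our second goal is to answer the question raised above. For an $n$-cluster tilting subcategory $\X$, let $Z^j_\bullet(\X)$ be the analogous simplicial category formed from \emph{all} acyclic complexes in $\X$ with $j+2$ terms.

\begin{mainthm}[Theorem~\ref{thm:CT}]\label{thmB}
Let $\X$ be an $n$-cluster tilting subcategory of a weakly idempotent complete exact $\infty$-category $\E$. Then
\[
\Omega^j|\iota Z^j_\bullet(\X)|\simeq
\begin{cases}\Omega^\infty\Ksp(\X)&\text{if }1\leq j<n,\\ \Omega^\infty K(\E)&\text{if }j=n.\end{cases}
\]
\end{mainthm}

Thus shorter sequences see only the target of the index, and sequences with $n+2$ terms see all of $K(\E)$. The theorem covers abelian, exact and stable categories. In the stable case $\X$ need not be closed under the $n$-fold suspension. We do need an enhancement there, and we make no claim about bare triangulated categories; cf.\ \cite{Sch02}.

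The construction in Theorem~\ref{thmB} makes no reference to an ambient category once the admissible complexes are known. So for any $n$-exact category $\M$ we may put $K_i(\M)\coloneqq\pi_{n+i}|\iota\Sn_\bullet(\M)|$. Our third result shows that this is a reasonable definition, whether or not $\M$ is cluster tilting in anything.

\begin{mainthm}[Theorem~\ref{thm:nexact}]\label{thmC}
Let $\M$ be a weakly idempotent complete $n$-exact category. Let $\Db(\M)$ be the quotient of the bounded homotopy category of $\M$ by the thick subcategory generated by the admissible $n$-exact sequences. Then $K_i(\M)\cong K_i(\Db(\M))$ for all $i\geq0$. There is a long exact sequence
\[
\cdots\lra K_1(\M)\lra K_0(\A)\lra\Ksp_0(\M)\lra K_0(\M)\lra0,
\]
where $\A$ is the abelian category of defects of admissible $n$-exact sequences.
\end{mainthm}

In degree one these results take a concrete form, which for exact categories is due to Nenashev \cite{Nen96}.

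\begin{mainprop}[Proposition~\ref{prop:K1}]
In each of Theorems~\ref{thmA} and~\ref{thmC}, every element of $K_1$ is the class of a pair of admissible complexes with the same terms.
\end{mainprop}

The higher-dimensional Waldhausen construction is not new. It was studied by Poguntke \cite{Pog17} for exact and abelian categories, and by Dyckerhoff \cite{Dyc21} and Dyckerhoff--Jasso--Walde \cite{DJW19} for stable $\infty$-categories, where it is an $n$-fold delooping of $K$-theory. We reprove what we need of the stable theory in \S\ref{sec:stable}. In those settings one may form kernels or cofibres freely, whereas these operations lead out of a cluster tilting subcategory. The main new step is Proposition~\ref{prop:heart}: diagrams of admissible complexes form the heart, in the sense of Saunier, of a stable $\infty$-category whose $K$-theory can be computed. The use of defects goes back to Auslander \cite{Aus66}, and their relation to acyclic complexes is taken from \cite{Nee21,SW25}. Our additivity argument adapts McCarthy's \cite{McC93}.

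\medskip\noindent{\bf Notation and conventions.}
We regard ordinary categories as $\infty$-categories. Subcategories are full and closed under equivalences unless stated otherwise, and categories are small apart from functor categories and ind-completions. Gradings are homological, and $\Sigma$ is the suspension. The symbol $K$ denotes the connective $K$-theory spectrum, and $|-|$ denotes geometric realization. An integer $n\geq1$ is fixed throughout.

\section{Exact $\infty$-categories}

We refer to \cite{Bar15,SW25} for exact $\infty$-categories, and use the words conflation, inflation and deflation. Examples are exact categories, stable $\infty$-categories, and extension-closed subcategories of either. Waldhausen's construction gives $|\iota S_\bullet\E|\simeq\Omega^\infty\Sigma K(\E)$.

\subsection{Heart structures}

\begin{definition}\cite[Def.~2.1]{Sau23}
A \emph{bounded heart structure} on a stable $\infty$-category $\D$ is a pair of subcategories $(\D_{\geq0},\D_{\leq0})$ with the following properties.
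\begin{enumerate}[label=\textup{(\roman*)}]
\item Both are closed under extensions, $\D_{\geq0}$ is closed under finite colimits, and $\D_{\leq0}$ is closed under finite limits.
\item Each $W\in\D$ lies in a cofibre sequence $W'\to W\to\Sigma W''$ with $W'\in\D_{\leq0}$ and $W''\in\D_{\geq0}$.
\item Each object lies in $\Sigma^{-r}\D_{\geq0}\cap\Sigma^r\D_{\leq0}$ for some $r$.
\end{enumerate}
The \emph{heart} is the exact $\infty$-category $\D_{\geq0}\cap\D_{\leq0}$.
\end{definition}

We collect the results that will be used without proof.

\begin{theorem}\label{thm:known}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \cite{Kle22,SW25} An exact $\infty$-category $\E$ has a universal exact functor $\E\to\St(\E)$ to a stable $\infty$-category. It is fully faithful, reflects conflations and induces $K(\E)\simeq K(\St\E)$. For an ordinary exact category, $\St(\E)=\Db(\E)$.
\item \cite{SW25} If $\E$ is weakly idempotent complete, it is the heart of a bounded heart structure on $\St(\E)$.
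\item \cite{Sau23,SW25} If $\cH$ is the heart of a bounded heart structure on $\D$, then $\St(\cH)\simeq\D$. Hence $K(\cH)\simeq K(\D)$.
\item \cite{Bar15} If $\A$ is the heart of a bounded t-structure on $\D$, then $K(\A)\simeq K(\D)$.
\item \cite{Wal85,HLS24} On stable $\infty$-categories, $K$ is additive on cofibre sequences of exact functors. If $\N\subseteq\D$ is thick, then $K(\N)\to K(\D)\to K(\D/\N)$ is a cofibre sequence.
\end{enumerate}
\end{theorem}

We write $\Ext^i(A,B)$ for the group of morphisms $A\to\Sigma^iB$ in the homotopy category of $\St(\E)$.

\begin{lemma}\label{lem:deflation}
Let $\E$ be weakly idempotent complete.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A morphism of $\E$ is a deflation if and only if its fibre lies in $\St(\E)_{\geq0}$. If $gf$ is a deflation, then so is $g$.
\item For $A,B\in\E$ and $i\geq1$, each element of $\Ext^i(A,B)$ is killed by a deflation onto $A$.
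\end{enumerate}
\end{lemma}
\begin{proof}
(1) The fibre always lies in $\St(\E)_{\leq0}$, which gives the first claim. The fibre of $g$ is an extension of the cofibre of $f$ by the fibre of $gf$, which gives the second.

(2) The fibre $W$ of $A\to\Sigma^iB$ lies in $\St(\E)_{\geq0}$. Choose $W'\to W\to\Sigma W''$ as in (ii). Then $W'\in\E$, and the fibre of $W'\to A$ is an extension of $\Sigma^{i-1}B$ by $W''$. Now apply (1).
\end{proof}

\subsection{Additive $\infty$-categories}\label{subsec:additive}

Let $\X$ be a weakly idempotent complete additive $\infty$-category. Let $\cP$ be the $\infty$-category of additive functors from $\X^{\mathsf{op}}$ to spectra. The heart of its pointwise t-structure is the category $\Mod\X$ of additive functors from $\X^{\mathsf{op}}$ to abelian groups. We identify $\X$ with the representable objects of $\cP$, which are connective, and put $h_X=\pi_0X\in\Mod\X$.

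Let $\W\subseteq\cP$ be the stable subcategory generated by $\X$. Then $\cP=\Ind\W$, and $\W$ is the stable envelope of $\X$ with its split exact structure. So $K(\W)$ is the \emph{split $K$-theory} $\Ksp(\X)$. If $\X$ is an ordinary category, then $\W$ is its bounded homotopy category.

The category $\W$ has a bounded weight structure with heart $\X$; see \cite{Sos19,SW25}. Here $\W_{\geq0}$ consists of the objects of $\W$ that are connective in $\cP$. The objects of \emph{weight at most $r$} are those of $\Sigma^r\W_{\leq0}$. They are closed under extensions and fibres. Each $V\in\W_{\geq0}$ admits a morphism $M\to V$ with $M\in\X$ and connective fibre.

\section{The higher Waldhausen construction of a stable $\infty$-category}\label{sec:stable}

Let $\Delta(r,m)$ be the poset of order-preserving maps $\sigma=(\sigma_0,\dots,\sigma_r)\colon[r]\to[m]$, ordered pointwise. We call $\sigma$ \emph{degenerate} if it is not injective. The injection $[r]\to[r+1]$ that omits $i$ is denoted $d_i$.

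\begin{definition}
For an $\infty$-category $\C$ with a zero object, $C^r_m(\C)$ is the $\infty$-category of functors $\Delta(r,m)\to\C$ that vanish on the degenerate elements.
\end{definition}

Composition of maps gives functors
\begin{equation}\label{eq:action}
\Delta(m,\ell)\times C^r_\ell(\C)\lra C^r_m(\C),\qquad(\theta,X)\longmapsto\theta^*X,
\end{equation}
natural in $[m]$. So $C^r_\bullet(\C)$ is a simplicial $\infty$-category, and an inequality $\theta\leq\theta'$ gives a morphism $\theta^*X\to\theta'^*X$. We have $C^r_m(\C)=0$ for $m<r$, and $C^r_r(\C)\simeq\C$. We call an object $X\in C^r_{r+1}(\C)$ a \emph{complex}, with terms $X_i=X(d_i)$. If $\C$ is an ordinary additive category, this is a complex $X_{r+1}\to\cdots\to X_0$ in the usual sense.

\begin{setup}
In the rest of \S\ref{sec:stable}, $\C$ is a stable $\infty$-category.
\end{setup}

For $X\in C^r_m(\C)$ and $\tau\in\Delta(r+1,m)$, let $\partial X(\tau)$ be the total cofibre of the cube
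\[
\{0,1\}^{r+1}\lra\C,\qquad\varepsilon\longmapsto X(\tau_{0+\varepsilon_0},\tau_{1+\varepsilon_1},\dots,\tau_{r+\varepsilon_r}).
\]
If $\tau_j=\tau_{j+1}$, the cube is constant in direction $j$. Hence we get an exact functor $\partial\colon C^r_m(\C)\to C^{r+1}_m(\C)$, compatible with \eqref{eq:action}. The cube vanishes at $\varepsilon$ whenever $\varepsilon_j=1$ and $\varepsilon_{j+1}=0$ for some $j$. Its remaining vertices are the objects $X(\tau d_i)$. Therefore
\begin{equation}\label{eq:filtration}
\partial X(\tau)\text{ has a finite filtration with quotients }X(\tau d_0),\ \Sigma X(\tau d_1),\ \dots,\ \Sigma^{r+1}X(\tau d_{r+1}),
\end{equation}
starting from the bottom. For a complex $X$ we call $\partial X\in\C$ its \emph{total object}.

The $r$-dimensional Waldhausen construction of $\C$ is $Z^r_m(\C)\coloneqq\{X\in C^r_m(\C)\mid\partial X\simeq0\}$. We also let $C^r_{m,+}(\C)$ consist of those $X$ with $X(\sigma)\simeq0$ whenever $\sigma_0=0$.

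\begin{remark}\label{rem:theta}
Let $\sigma\in\Delta(r,m)$ be non-degenerate. Let $\theta\colon[s]\to[m]$ be the injection with image $\{0,\sigma_0,\dots,\sigma_r\}$, and put $p(i)=\max\{j\mid\theta(j)\leq i\}$. Then $\theta p\leq\id$ and $\theta p\sigma=\sigma$. So there is a natural morphism $p^*\theta^*X\to X$ that is an equivalence at $\sigma$. Either $s=r$ and $p\sigma=\id$, or $s=r+1$ and $p\sigma=d_0$.
\end{remark}

\begin{lemma}\label{lem:dd}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\partial\partial\simeq0$.
\item The functor $\partial$ restricts to an equivalence $C^r_{m,+}(\C)\to Z^{r+1}_m(\C)$.
\item There is a natural cofibre sequence $X'\to X\to X''$ in $C^r_m(\C)$ with $X'\in Z^r_m(\C)$ and $X''\in C^r_{m,+}(\C)$. Moreover, $X''\simeq0$ if $X\in Z^r_m(\C)$, and $X'\simeq0$ if $X\in C^r_{m,+}(\C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U$ be the upward closure of the support of $X\in C^r_m(\C)$. We use induction on the size of $U$. Take $\sigma\in U$ minimal, and $\theta,p$ as in Remark~\ref{rem:theta}. Since $\theta p\leq\id$, the cofibre of $p^*\theta^*X\to X$ is supported in $U\setminus\{\sigma\}$, so $\partial\partial$ kills it. Also $\partial\partial p^*\theta^*X\simeq p^*\partial\partial\theta^*X$ vanishes, because $C^{r+2}_s(\C)=0$.

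(2) and (3) Define $e\colon C^{r+1}_m(\C)\to C^r_{m,+}(\C)$ by $eY(\sigma)=Y(0,\sigma_0,\dots,\sigma_r)$. Let $r\geq1$, and consider the cube that defines $e\partial X(\sigma)$. Its face $\varepsilon_0=0$ is the cube that defines $\partial eX(\sigma)$. Its face $\varepsilon_0=1$ vanishes except at the terminal vertex, where it is $X(\sigma)$. This gives a natural cofibre sequence
\[
\partial eX\lra X\lra e\partial X.
\]
For $r=0$ there is the same sequence, with $\partial eX$ replaced by the constant diagram on $X(0)$. This proves (3), by (1). It also shows that $X\simeq e\partial X$ for $X\in C^r_{m,+}(\C)$, and that $\partial eY\simeq Y$ for $Y\in Z^{r+1}_m(\C)$, which is (2).
\end{proof}

\begin{proposition}\label{prop:stable}
For each $r\geq0$, the following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $K(Z^r_\bullet\C)\to K(C^r_\bullet\C)\to K(Z^{r+1}_\bullet\C)$ is a cofibre sequence, split in each degree.
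\item $|K(C^r_\bullet\C)|\simeq0$.
\item The first non-zero skeleton gives a natural equivalence $\Sigma^rK(\C)\simeq|K(Z^r_\bullet\C)|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:dd} and additivity.

Each $X\in C^r_m(\C)$ has a natural finite filtration whose quotients are supported at single elements. By additivity, $K_q(C^r_m\C)$ is therefore the group of $K_q(\C)$-valued functions on the non-degenerate elements of $\Delta(r,m)$. Such a function is killed by all face maps but the zeroth exactly when it is supported on those $\sigma$ whose image contains $1,\dots,m$. So the normalized complex of $K_q(C^r_\bullet\C)$ is $K_q(\C)\xrightarrow{\;\cong\;}K_q(\C)$, in degrees $r+1$ and $r$. This proves (2).

The simplicial category $Z^0_\bullet(\C)$ is constant with value $\C$. By (1) and induction, the normalized complex of $K_q(Z^r_\bullet\C)$ is $K_q(\C)$, concentrated in degree $r$. Hence the skeletal filtration has just one non-zero quotient, and (3) follows.
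\end{proof}

\section{The $K$-theory of an additive category with defects}\label{sec:defects}

The theorems in the introduction will be deduced from one statement, in which there is no ambient category. We use the notation of \S\ref{subsec:additive}.

\begin{setup}\label{setup:defects}
Let $\X$ be a weakly idempotent complete additive $\infty$-category. Let $\A\subseteq\Mod\X$ be a subcategory that contains $0$ and is closed under kernels, cokernels and extensions. We assume that each $F\in\A$, viewed in $\cP$, lies in $\W$ and has weight at most $n+1$.
\end{setup}

Let $\N\subseteq\W$ consist of the objects of $\cP$ with finitely many non-zero homotopy functors, all lying in $\A$. It is the thick subcategory generated by $\A$, and it has a bounded t-structure with heart $\A$. Put $\Q=\W/\N$. By Theorem~\ref{thm:known}, there is a cofibre sequence
\begin{equation}\label{eq:loc}
K(\A)\lra\Ksp(\X)\lra K(\Q).
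\end{equation}

\begin{definition}
Let $\Sn_m(\X,\A)\subseteq C^n_m(\X)$ consist of those $X$ for which $\partial X$, formed in $\W$, takes values in $\A$. The objects of $\Sn_{n+1}(\X,\A)$ are called \emph{admissible complexes}. For $i\geq0$, put $K_i(\X,\A)=\pi_{n+i}|\iota\Sn_\bullet(\X,\A)|$.
\end{definition}

The quotient functor $\W\to\Q$ induces $\Sn_\bullet(\X,\A)\to Z^n_\bullet(\Q)$. Combining this with the canonical map $\iota\to\Omega^\infty K$ and Proposition~\ref{prop:stable}(3), we obtain the map in the next statement.

\begin{theorem}\label{thm:defects}
The map $|\iota\Sn_\bullet(\X,\A)|\to\Omega^\infty\Sigma^nK(\Q)$ is an equivalence. In particular, there is a long exact sequence
\[
\cdots\to K_i(\A)\to\Ksp_i(\X)\to K_i(\X,\A)\to K_{i-1}(\A)\to\cdots\to\Ksp_0(\X)\to K_0(\X,\A)\to0.
\]
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:defects}}

Put $\B=\Db(\A)$. The inclusion of $\A$ extends to an exact functor $\rho\colon\B\to\N\subseteq\W$, and $\pi_q\rho V\cong H_qV$ for $V\in\B$. So $\rho$ is conservative, and $K(\B)\to K(\N)$ is an equivalence by Theorem~\ref{thm:known}(4). We form the simplicial stable $\infty$-category
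\[
\D_m\coloneqq C^n_m(\W)\times_{Z^{n+1}_m(\W)}Z^{n+1}_m(\B).
\]
Its objects are pairs $W=(X,Y)$ together with an equivalence $\partial X\simeq\rho Y$. It inherits the functors \eqref{eq:action}. We work with $\B$ rather than $\N$ because a connective object of $\B$ receives an $H_0$-surjection from an object of $\A$. This need not be so in $\N$.

Let $\D_{m,+}$ consist of the pairs with $X\in C^n_{m,+}(\W)$. By Lemma~\ref{lem:dd}, the second projection is an equivalence $\D_{m,+}\simeq Z^{n+1}_m(\B)$, and there is a natural cofibre sequence
\begin{equation}\label{eq:split}
(X',0)\lra W\lra W''\qquad\text{with }X'\in Z^n_m(\W)\text{ and }W''\in\D_{m,+}.
\end{equation}

\begin{proposition}\label{prop:KD}
The functor $\D_\bullet\to Z^n_\bullet(\Q)$ that sends $(X,Y)$ to the image of $X$ induces an equivalence $|K(\D_\bullet)|\simeq\Sigma^nK(\Q)$.
\end{proposition}
\begin{proof}
By \eqref{eq:split} and additivity, the lower row of the diagram
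\begin{equation}\label{eq:rows}
\begin{tikzcd}
K(Z^n_\bullet\B)\ar[r]\ar[d]&K(C^n_\bullet\B)\ar[r]\ar[d]&K(Z^{n+1}_\bullet\B)\ar[d,equals]\\
K(Z^n_\bullet\W)\ar[r]&K(\D_\bullet)\ar[r]&K(Z^{n+1}_\bullet\B)
\end{tikzcd}
\end{equation}
is a cofibre sequence. Here the middle map is induced by $V\mapsto(\rho V,\partial V)$. The upper row is also a cofibre sequence, so the left square is a pushout. The composite $C^n_\bullet(\B)\to\D_\bullet\to Z^n_\bullet(\Q)$ is zero. Now realize, and apply Proposition~\ref{prop:stable}. We find that $|K(\D_\bullet)|$ is the cofibre of $\Sigma^nK(\B)\to\Sigma^nK(\W)$, compatibly with the maps to $\Sigma^nK(\Q)$. The claim follows from \eqref{eq:loc}.
\end{proof}

Next, we define two subcategories of $\D_m$.
\begin{itemize}
\item A pair $(X,Y)$ lies in $\D_{m,\geq0}$ if all values of $X$ are connective. By \eqref{eq:filtration}, the values of $Y$ are then connective too.
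\item A pair $(X,Y)$ lies in $\D_{m,\leq0}$ if all values of $X$ have weight at most $0$, and all values of $Y$ have homology in degrees at most $0$.
\end{itemize}
Their intersection $\cH_m$ consists of the pairs in which $X$ takes values in $\X$ and $Y$ takes values in $\A$. All three subcategories are preserved by the functors $\theta^*$.

\begin{lemma}\label{lem:cover}
For each $W\in\D_{m,\geq0}$, there is a morphism $H\to W$ with $H\in\cH_m$ and fibre in $\D_{m,\geq0}$.
\end{lemma}
\begin{proof}
We need a morphism whose first component is surjective on $\pi_0$ at every non-degenerate $\sigma\in\Delta(n,m)$. Taking direct sums, it suffices to treat one $\sigma$ at a time. Let $\theta$ and $p$ be as in Remark~\ref{rem:theta}. If $H\to\theta^*W$ is surjective on $\pi_0$ at $p\sigma$, then $p^*H\to p^*\theta^*W\to W$ is surjective on $\pi_0$ at $\sigma$. So we are left with two cases. If $m=n$, then $\D_n\simeq\W$ and we use the weight structure.

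Suppose that $m=n+1$ and $\sigma=d_0$. Then $W=(X,Y)$, where $X$ is a complex with connective terms and $Y\in\B$ is connective. We shall repeatedly replace $W$ by an object of $\D_{n+1,\geq0}$ that maps to it, surjectively on $\pi_0X_0$.

First, we arrange that $Y\in\A$. For $V\in\B$, let $T(V)$ be the corresponding object of $\D_{n+1,+}$. Its complex has $\rho V$ as zeroth term, and no other non-zero terms. The sequence \eqref{eq:split} provides a morphism $W\to T(Y)$. On zeroth terms it is the map $X_0\to\partial X$, which has connective fibre by \eqref{eq:filtration}. Represent $Y$ by a complex in non-negative degrees, and let $F\to Y$ be the inclusion of the term of degree zero. This also has connective fibre. The pullback $W\times_{T(Y)}T(F)$ has second component $F$, and it has the terms $X_i$ for $i\geq1$. Its zeroth term maps to $X_0$ with connective fibre. We replace $W$ by it.

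Second, for $i=0,1,\dots,n$ in turn, we arrange that $X_i\in\X$. Let $p_i\colon[n+1]\to[n]$ be the surjection that identifies $i$ and $i+1$. For $N\in\W\simeq\D_n$, the object $p_i^*N$ has second component $0$. Its complex has $N$ in positions $i$ and $i+1$, and is zero elsewhere. Since $\id\leq d_ip_i$, there is a morphism $W\to p_i^*X_i$ that is the identity in position $i$. Choose a cofibre sequence $M\to X_i\to N$ with $M\in\X$ and $\Sigma^{-1}N$ connective, and replace $W$ by the fibre of
\[
W\lra p_i^*X_i\lra p_i^*N.
\]
This replaces $X_i$ by $M$, and $X_{i+1}$ by the fibre of a morphism $X_{i+1}\to N$, which is connective. The other terms and $F$ are unchanged.

We now have $X_0,\dots,X_n\in\X$. By \eqref{eq:filtration}, there is a cofibre sequence $G\to F\to\Sigma^{n+1}X_{n+1}$ in which $G$ has weight at most $n$. By Setup~\ref{setup:defects}, $F$ has weight at most $n+1$. So the connective object $X_{n+1}$ has weight at most $0$, that is, it lies in $\X$. Hence $W\in\cH_{n+1}$.
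\end{proof}

\begin{remark}\label{rem:resolve}
Applying the second step to $T(F)$ shows that each $F\in\A$ is the total object of an admissible complex.
\end{remark}

\begin{proposition}\label{prop:heart}
The pair $(\D_{m,\geq0},\D_{m,\leq0})$ is a bounded heart structure on $\D_m$. The first projection identifies its heart $\cH_m$ with $\Sn_m(\X,\A)$.
\end{proposition}
\begin{proof}
Properties (i) and (iii) can be checked on values. For (ii), let $W\in\Sigma^{-r}\D_{m,\geq0}$ with $r\geq0$. By Lemma~\ref{lem:cover}, there is a morphism $\Sigma^{-r}H\to W$ with $H\in\cH_m$ and cofibre in $\Sigma^{-r+1}\D_{m,\geq0}$. After $r+1$ such steps, we reach a morphism from $W$ to an object of $\Sigma\D_{m,\geq0}$. Its fibre is an iterated extension of objects of $\Sigma^{-j}\cH_m$ with $j\geq0$, and so lies in $\D_{m,\leq0}$.

The projection $\cH_m\to\Sn_m(\X,\A)$ is fully faithful, because $\rho$ is fully faithful on $\A$. Given $X\in\Sn_m(\X,\A)$, we may regard $\partial X$ as a diagram $Y$ in $\A\subseteq\B$. Then $\rho\partial Y\simeq\partial\partial X\simeq0$, so $\partial Y\simeq0$ and $(X,Y)\in\cH_m$.
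\end{proof}

Thus $\Sn_\bullet(\X,\A)\simeq\cH_\bullet$ is a simplicial exact $\infty$-category. It remains to compare its maximal subgroupoid with its $K$-theory.

\begin{proposition}\label{prop:additivity}
The map $|\iota\cH_\bullet|\to\Omega^\infty|K(\cH_\bullet)|$ is an equivalence.
\end{proposition}
\begin{proof}
Fix $k\geq2$, and put $E_m=\iota S_k\cH_m$ and $T_m=\iota S_{k-1}\cH_m$. We claim that the map
\begin{equation}\label{eq:segal}
E_\bullet\lra\iota\cH_\bullet\times T_\bullet,\qquad(A_1\infl\cdots\infl A_k)\longmapsto(A_1,\ A_2/A_1\infl\cdots\infl A_k/A_1)
\end{equation}
is an equivalence after realization.

Let $\G_m$ be the non-full subcategory of $S_k\cH_m$ whose morphisms are those inducing equivalences on all the $A_j/A_1$. The functor $\G_m\to\cH_m\times T_m$ is a left fibration, natural in $[m]$. Indeed, as $\cH_m$ is extension-closed in $\D_m$, it is classified by the functor that sends $(A,\ Z_2\infl\cdots\infl Z_k)$ to $\Map(Z_k,\Sigma A)$. Transport along a morphism $A\to A'$ is given by pushout.

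The simplicial space $\iota\cH_\bullet$ is the colimit of its simplices, and colimits of simplicial spaces are stable under pullback. So it is enough to prove the claim after pulling back \eqref{eq:segal} along a simplex $\Delta^\ell\to\iota\cH_\bullet$, given by an object $A\in\cH_\ell$. Write $E^A_\bullet$ for the pullback of $E_\bullet$. We must show that the projection $q\colon E^A_\bullet\to T_\bullet$ is an equivalence after realization.

The space $E^A_m$ is the maximal subgroupoid of the pullback of $\G_m$ along the functor $\Delta(m,\ell)\to\cH_m$, $\theta\mapsto\theta^*A$. For $\theta\in\Delta(m,\ell)$ and $t\in\Delta(m,1)$, define $\theta_t\in\Delta(m,\ell)$ by
\[
\theta_t(i)=\begin{cases}\theta(i)&\text{if }t(i)=0,\\ \ell&\text{if }t(i)=1.\end{cases}
\]
Then $\theta\leq\theta_t$, naturally in $[m]$. Lifts of morphisms along a left fibration are unique up to contractible choice. So transport along $\theta\leq\theta_t$ defines a map of simplicial spaces $E^A_\bullet\times\Delta^1\to E^A_\bullet$ over $T_\bullet$. At $t=0$ it is the identity. At $t=1$ it lands in the fibre over the last vertex of $\Delta^\ell$. On this fibre $\theta^*A\simeq0$, because $\cH_0=0$. Hence $q$ maps the fibre to $T_\bullet$ by an equivalence, and $q$ is a simplicial homotopy equivalence. This proves the claim.

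By induction on $k$, the simplicial space $[k]\mapsto|\iota S_k\cH_\bullet|$ satisfies the Segal condition. Its zeroth space is a point, and its first space $|\iota\cH_\bullet|$ is connected. Therefore $|\iota\cH_\bullet|$ is the loop space of
\[
|\iota S_\bullet\cH_\bullet|\simeq|\Omega^\infty\Sigma K(\cH_\bullet)|\simeq\Omega^\infty\Sigma|K(\cH_\bullet)|.
\]
In the last step we used that $\Omega^\infty$ preserves realizations of connective spectra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defects}]
The map in question is the composite
\[
|\iota\cH_\bullet|\lra\Omega^\infty|K(\cH_\bullet)|\lra\Omega^\infty|K(\D_\bullet)|\lra\Omega^\infty\Sigma^nK(\Q).
\]
The first map is an equivalence by Proposition~\ref{prop:additivity}, and the last by Proposition~\ref{prop:KD}. The second is an equivalence by Proposition~\ref{prop:heart} and Theorem~\ref{thm:known}(3). The long exact sequence comes from \eqref{eq:loc}.
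\end{proof}

\subsection{The group $K_1$}

A \emph{double admissible complex} is a pair of admissible complexes $X,X'$ together with equivalences $X_i\simeq X'_i$ for all $i$. Since $\Sn_m(\X,\A)=0$ for $m<n$, this is the same as a map $\Delta^{n+1}\cup_{\partial\Delta^{n+1}}\Delta^{n+1}\to\iota\Sn_\bullet(\X,\A)$. It therefore has a class $[X,X']\in K_1(\X,\A)$. Direct sum corresponds to addition of classes.

\begin{proposition}\label{prop:K1}
Every element of $K_1(\X,\A)$ is the class of a double admissible complex.
\end{proposition}
\begin{proof}
The lower row of \eqref{eq:rows} gives an exact sequence
\[
\Ksp_1(\X)\lra K_1(\X,\A)\xrightarrow{\ \delta\ }K_0(\A)\lra\Ksp_0(\X).
\]
By Proposition~\ref{prop:stable}(3), we have $\delta[X,X']=\pm([\partial X]-[\partial X'])$, with a fixed sign.

Let $x\in K_1(\X,\A)$. By Remark~\ref{rem:resolve}, we can write $\delta x=\pm([\partial X]-[\partial X'])$, with the same sign, for admissible complexes $X$ and $X'$. Then $\sum(-1)^i[X_i]=\sum(-1)^i[X'_i]$ in $\Ksp_0(\X)$. For $i=0,\dots,n$ in turn, add $p_i^*X'_i$ to $X$ and $p_i^*X_i$ to $X'$. This leaves the total objects unchanged and gives $X_i\simeq X'_i$ for $i\leq n$. The last terms now have the same class in $\Ksp_0(\X)$. So they become equivalent after we add $p_n^*M$ to both complexes, for a suitable $M\in\X$.

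We have obtained a double admissible complex such that $x-[X,X']$ comes from $\Ksp_1(\X)$. Each element of that group is the class of an automorphism $g$ of some $M\in\X$. Consider two copies of $p_0^*M$, identified by $g$ in position $0$ and by the identity in position $1$. The resulting sphere is the one swept out by the loop $g$ of $n$-simplices. By Proposition~\ref{prop:stable}(3), its class is the image of $\pm[g]$. Adding this double complex, for $g$ or for $g^{-1}$, finishes the proof.
\end{proof}

\subsection{Categories of defects}

The closure conditions in Setup~\ref{setup:defects} will be checked by means of the following standard argument.

\begin{lemma}\label{lem:wide}
Let $\mathsf{D}$ be a class of morphisms of $\X$ that contains the identities and is closed under composition. Suppose that, for all $d\colon B\to C$ in $\mathsf{D}$ and all $f\colon C'\to C$ in $\X$:
\begin{enumerate}[label=\textup{(\alph*)}]
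\item the morphism $(d,f)\colon B\oplus C'\to C$ lies in $\mathsf{D}$; and
\item the preimage of $\operatorname{Im}h_d$ under $h_f$ is $\operatorname{Im}h_{d'}$ for some $d'\colon B'\to C'$ in $\mathsf{D}$.
\end{enumerate}
Let $\A\subseteq\Mod\X$ consist of the cokernels of the $h_d$ with $d\in\mathsf{D}$. Then $\A$ is closed under kernels, cokernels and extensions. Moreover, $F\in\A$ if and only if $F$ is finitely generated and every morphism $h_C\to F$ has kernel $\operatorname{Im}h_d$ for some $d\in\mathsf{D}$.
\end{lemma}
\begin{proof}
The last assertion follows from (b). It shows that $\A$ is closed under finitely generated subobjects. Let $F'\to F$ be a morphism in $\A$, and choose an epimorphism $h_C\to F'$. The kernel of $h_C\to F$ is finitely generated, and hence so is the kernel of $F'\to F$. The cokernel lies in $\A$ by (a).

Let $0\to F'\to F\to F''\to0$ be exact with $F',F''\in\A$. Then $F$ is finitely generated. Given $h_C\to F$, the kernel of $h_C\to F''$ is $\operatorname{Im}h_d$ for some $d\colon B\to C$ in $\mathsf{D}$. The kernel of the induced morphism $h_B\to F'$ is $\operatorname{Im}h_{d'}$ for some $d'\in\mathsf{D}$. Then $h_C\to F$ has kernel $\operatorname{Im}h_{dd'}$.
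\end{proof}

\section{A higher resolution theorem}\label{sec:resolution}

\begin{setup}\label{setup:ambient}
Let $\E$ be an exact $\infty$-category and $\X\subseteq\E$ an additive subcategory, both weakly idempotent complete.
\end{setup}

An \emph{$\X$-resolution of length $\ell$} of $C\in\E$ consists of conflations $C_{i+1}\infl X_i\defl C_i$ for $0\leq i<\ell$, with $X_i\in\X$, $C_0=C$ and $C_\ell\in\X$. It is \emph{proper} if each $X_i\defl C_i$ is a right $\X$-approximation.

\begin{definition}\label{def:admissible}
A complex $X\in C^n_{n+1}(\X)$ is \emph{admissible} if $X_1\to X_0$ is a deflation in $\E$, and its total object in $\W$ has homotopy only in degree $0$. Let $\Sn_m(\X)$ consist of those $X\in C^n_m(\X)$ such that $\tau^*X$ is admissible for every injection $\tau\colon[n+1]\to[m]$.
\end{definition}

If $\E$ is an ordinary category, the second condition says that
\[
0\lra\Hom(T,X_{n+1})\lra\cdots\lra\Hom(T,X_1)\lra\Hom(T,X_0)
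\]
is exact for all $T\in\X$.

\begin{theorem}[Higher Resolution Theorem]\label{thm:resolution}
Suppose that \textup{(R1)} and \textup{(R2)} of Theorem~\ref{thmA} hold. Then the inclusion $\Sn_\bullet(\X)\to Z^n_\bullet(\St\E)$ induces an equivalence
\[
|\iota\Sn_\bullet(\X)|\simeq\Omega^\infty\Sigma^nK(\E).
\]
\end{theorem}

\begin{remark}
For $n=1$, condition (R2) says that $\X$ is closed under kernels of deflations, and the admissible complexes are the conflations with terms in $\X$. If $\X$ is also extension-closed, then $S^{\langle1\rangle}_\bullet(\X)$ is Waldhausen's construction, and we recover the theorems of Quillen and Saunier in the weakly idempotent complete case. For derived categories, the removal of extension-closure has been studied by Henrard and van Roosmalen \cite{HvR20}.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:resolution}}

Assume (R1) and (R2). The inclusion of $\X$ extends to an exact functor $r\colon\W\to\St(\E)$, and then to a colimit-preserving functor $\cP\to\Ind\St(\E)$. The right adjoint $\hat y$ of the latter sends $C$ to the restriction to $\X$ of the mapping spectrum $\hom(-,C)$. For $C\in\E$, put $yC=\tau_{\geq0}\hat yC$. Then $yX$ is the representable object for $X\in\X$.

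If $C'\infl X\defl C$ is a conflation whose deflation is a right $\X$-approximation, then $yC'\to yX\to yC$ is a cofibre sequence. By induction, if $C$ has a proper resolution of length $\ell$, then
\begin{equation}\label{eq:y}
yC\in\W\text{ has weight at most }\ell,\text{ and the counit }r(yC)\to C\text{ is an equivalence.}
\end{equation}

Let $\mathsf{D}$ be the class of deflations between objects of $\X$, and let $\A$ be the associated category of cokernels, as in Lemma~\ref{lem:wide}.

\begin{lemma}\label{lem:setup}
The pair $(\X,\A)$ satisfies Setup~\ref{setup:defects}, and $r(\A)=0$. Moreover, $\Sn_\bullet(\X)=\Sn_\bullet(\X,\A)$.
\end{lemma}
\begin{proof}
Condition (a) of Lemma~\ref{lem:wide} holds by Lemma~\ref{lem:deflation}(1). For (b), the pullback $P=B\times_CC'$ is the kernel of the deflation $(d,-f)$. By (R2), there is a deflation $B'\defl P$ that is a right $\X$-approximation. We take $d'$ to be the composite $B'\defl P\defl C'$.

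Let $C\infl X_1\defl X_0$ be a conflation with $X_0,X_1\in\X$, and let $F$ be the cokernel of $h_{X_1}\to h_{X_0}$. The cofibre $V$ of $yX_1\to yX_0$ lies in a cofibre sequence $\Sigma yC\to V\to F$. By (R2) and \eqref{eq:y}, $F$ lies in $\W$ and has weight at most $n+1$. The functor $r$ sends $\Sigma yC\to V$ to an equivalence, so $rF\simeq0$.

For a complex $X$, the functor $\pi_0\partial X$ is the cokernel of $h_{X_1}\to h_{X_0}$. If it lies in $\A$, then some deflation factors through $X_1\to X_0$, by Lemma~\ref{lem:wide}. Then $X_1\to X_0$ is itself a deflation. The converse is clear, so the two notions of admissible complex agree.
\end{proof}

\begin{proposition}\label{prop:derived}
The functor $r$ induces an equivalence $\Q\to\St(\E)$.
\end{proposition}
\begin{proof}
Let $\cL\subseteq\cP$ be the localizing subcategory generated by $\A$. Call $G\in\Mod\X$ \emph{effaceable} if each of its elements is killed by a morphism in $\mathsf{D}$. Such a $G$ is a quotient of a direct sum of objects of $\A$, and the kernel $G_1$ is again effaceable. Repeating this gives morphisms $G\to\Sigma G_1\to\Sigma^2G_2\to\cdots$ with fibres in $\cL$ and colimit zero. Hence $G\in\cL$.

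Let $X'\in\X$. The cofibre $\tau_{<0}\hat yX'$ of $yX'\to\hat yX'$ has homotopy functors $\Ext^i(-,X')|_\X$, for $i\geq1$. These are effaceable, by Lemma~\ref{lem:deflation}(2) and (R1). The cofibre is the colimit of its bounded truncations, so it lies in $\cL$. On the other hand, $\hat yX'$ is right orthogonal to $\cL$, because $r(\A)=0$. Thus $\hat yX'$ is the image of $yX'$ under the Bousfield localization that kills $\cL$.

As $\cL$ is generated by the compact objects in $\N$, the quotient $\Q$ embeds fully faithfully in $\cP/\cL$; see \cite[\S I.3]{NS18}. For $X\in\X$ we obtain
\[
\hom_\Q(X,X')\simeq\hom_\cP(yX,\hat yX')\simeq\hom_{\St\E}(X,X').
\]
Since $\X$ generates $\Q$, the functor is fully faithful. Its image contains $\E$ by (R1), so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
By Lemma~\ref{lem:setup} and Theorem~\ref{thm:defects}, we have $|\iota\Sn_\bullet(\X)|\simeq\Omega^\infty\Sigma^nK(\Q)$. By Proposition~\ref{prop:derived} and Theorem~\ref{thm:known}(1), we have $K(\Q)\simeq K(\E)$.
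\end{proof}

\begin{example}\label{ex:artin}
Let $\Lambda$ be an Artin algebra. By Iyama's theorem \cite{Iya03}, there is a generator-cogenerator $M$ whose endomorphism algebra has finite global dimension, say at most $n+1$. The kernel of any morphism in $\add M$ then has a proper $\add M$-resolution of length at most $n-1$. Every module is such a kernel, so (R1) and (R2) hold. Hence $K_i(\fmod\Lambda)\cong\pi_{n+i}|\iota\Sn_\bullet(\add M)|$ for all $i\geq0$. In general, $\add M$ is closed under neither extensions nor kernels of epimorphisms.
\end{example}

\section{Applications to cluster tilting and the index}

\begin{setup}
Let $\E$ be a weakly idempotent complete exact $\infty$-category, and let $\X\subseteq\E$ be $n$-cluster tilting. We use only the following half of the definition. Every object of $\E$ admits a right $\X$-approximation that is a deflation, and
\[
\X=\{C\in\E\mid\Ext^i(\X,C)=0\text{ for }0<i<n\}.
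\]
\end{setup}

This includes the usual notions for abelian and exact categories, and for the homotopy category of a stable $\infty$-category. For $j\geq1$, let $Z^j_m(\X)\subseteq Z^j_m(\St\E)$ consist of the diagrams with values in $\X$. If $\E$ is abelian, these are the diagrams in which every sequence $0\to X(\tau d_{j+1})\to\cdots\to X(\tau d_0)\to0$ is exact.

\begin{theorem}\label{thm:CT}
We have $|\iota Z^n_\bullet(\X)|\simeq\Omega^\infty\Sigma^nK(\E)$. For $1\leq j<n$, we have $|\iota Z^j_\bullet(\X)|\simeq\Omega^\infty\Sigma^j\Ksp(\X)$.
\end{theorem}
\begin{proof}
Starting from $C_0\in\E$, form conflations $C_{\ell+1}\infl X_\ell\defl C_\ell$ from right $\X$-approximations. By the long exact sequence and induction, $\Ext^i(\X,C_\ell)=0$ for $0<i\leq\ell\leq n-1$. So $C_{n-1}\in\X$, and both (R1) and (R2) hold.

Let $X\in C^j_{j+1}(\X)$ be a complex whose total object in $\St(\E)$ is zero. Then $\partial(\hat yX)\simeq0$, so its total object in $\W$ is
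\[
\partial(yX)\simeq\Sigma^{-1}\partial(\tau_{<0}\hat yX).
\]
Each $\tau_{<0}\hat yX_i$ has homotopy in degrees at most $-n$. By \eqref{eq:filtration}, the connective object $\partial(yX)$ therefore has homotopy in degrees at most $j-n$.

If $j<n$, it follows that $\partial(yX)\simeq0$. The converse is seen by applying $r$. Thus $Z^j_\bullet(\X)=S^{\langle j\rangle}_\bullet(\X,0)$, and we apply Theorem~\ref{thm:defects} with $\A=0$ and $j$ in place of $n$.

If $j=n$, then $\partial(yX)$ has homotopy only in degree $0$. By \eqref{eq:filtration}, the fibre of $X_1\to X_0$ in $\St(\E)$ has a filtration with quotients $\Sigma^{i-2}X_i$, for $i\geq2$. So $X_1\to X_0$ is a deflation by Lemma~\ref{lem:deflation}(1), and $X$ is admissible. The converse holds by Lemma~\ref{lem:setup}. Thus $Z^n_\bullet(\X)=\Sn_\bullet(\X)$, and we apply Theorem~\ref{thm:resolution}.
\end{proof}

We now relate this to the index. If $X_{n-1}\to\cdots\to X_0\to C$ is a proper resolution, then the class of $yC$ in $K_0(\W)=\Ksp_0(\X)$ is $\ind_\X(C)=\sum(-1)^i[X_i]$.

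\begin{corollary}\label{cor:index}
If $\E$ is stable, then there is a long exact sequence
\[
\cdots\to\Ksp_1(\X)\to\pi_{n+1}|\iota Z^n_\bullet(\X)|\to K_0(\fmod\X)\xrightarrow{\ \theta\ }\Ksp_0(\X)\to\pi_n|\iota Z^n_\bullet(\X)|\to0,
\]
in which $\pi_{n+i}|\iota Z^n_\bullet(\X)|\cong K_i(\E)$ for all $i\geq0$. For $C\in\E$, we have
\[
\theta[\Hom(-,C)|_\X]=\ind_\X(C)+\ind_\X(\Sigma^{-1}C).
\]
\end{corollary}
\begin{proof}
Every morphism of $\E$ is a deflation, so $\A$ is the category $\fmod\X$ of finitely presented functors. The sequence is that of Theorem~\ref{thm:defects}. The formula follows from the cofibre sequence $\Sigma y(\Sigma^{-1}C)\to yC\to\pi_0yC$.
\end{proof}

\begin{remark}
The map $\theta$ is the error term of the index from \cite[\S5.2]{OS24}, and the last three terms form the right exact sequence of \cite[\S5.3]{OS24}. Its continuation with the groups $K_i(\E)$ is an instance of localization. What Theorem~\ref{thm:CT} adds is a description of these groups by $(n+2)$-term sequences in $\X$. When $\Sigma^n\X=\X$, its degree zero part is the enhanced case of the theorem of Fedele \cite[Thm.~C]{Fed21}, in the form proved in \cite[\S5.3]{OS24}.
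\end{remark}

\section{Application to $n$-exact categories}

\begin{setup}
Let $\M$ be a weakly idempotent complete $n$-exact category in the sense of \cite[Def.~4.2]{Jas16}.
\end{setup}

We need the following facts from \cite[\S4.1]{Jas16}. Admissible $n$-exact sequences include the contractible ones, and are closed under direct sums and direct summands. Admissible epimorphisms are closed under composition, and they admit $n$-pullbacks that are again admissible epimorphisms.

The \emph{defect} of an admissible $n$-exact sequence $X_{n+1}\to\cdots\to X_0$ is the cokernel of $h_{X_1}\to h_{X_0}$. Let $\A\subseteq\Mod\M$ be the category of defects. Let $\Db(\M)$ be the quotient of the bounded homotopy $\infty$-category of $\M$ by the thick subcategory generated by the admissible $n$-exact sequences.

\begin{definition}
Let $\Sn_m(\M)$ consist of those $X\in C^n_m(\M)$ such that $\tau^*X$ is an admissible $n$-exact sequence for every injection $\tau\colon[n+1]\to[m]$. The \emph{$K$-groups of $\M$} are $K_i(\M)\coloneqq\pi_{n+i}|\iota\Sn_\bullet(\M)|$, for $i\geq0$.
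\end{definition}

Each $\iota\Sn_m(\M)$ is an ordinary groupoid, so no enhancement is involved. For $n=1$ these are Quillen's $K$-groups, as described by Waldhausen \cite{Wal85}.

\begin{theorem}\label{thm:nexact}
The category $\A$ is abelian, and $|\iota\Sn_\bullet(\M)|\simeq\Omega^\infty\Sigma^nK(\Db(\M))$. There is a long exact sequence
\[
\cdots\to K_i(\A)\to\Ksp_i(\M)\to K_i(\M)\to K_{i-1}(\A)\to\cdots\to\Ksp_0(\M)\to K_0(\M)\to0.
\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:wide} to the class of admissible epimorphisms. Condition (a) holds because $(d,f)=(\id_C,f)\circ(d\oplus\id_{C'})$. Condition (b) holds for the last morphism $d'$ of an $n$-pullback of $d$ along $f$. An admissible $n$-exact sequence is a projective resolution of its defect. So each $F\in\A$ has weight at most $n+1$, the pair $(\M,\A)$ satisfies Setup~\ref{setup:defects}, and $\Q=\Db(\M)$.

By Theorem~\ref{thm:defects}, it remains to show that $\Sn_\bullet(\M)=\Sn_\bullet(\M,\A)$. Let $X$ be a complex in degrees $0,\dots,n+1$ that resolves some $F\in\A$. It is homotopy equivalent to an admissible $n$-exact sequence $X'$. Hence it is a retract of $X'\oplus P$, where $P$ is the direct sum of the complexes $X_i\xrightarrow{\id}X_i$ in degrees $i+1$ and $i$, for $0\leq i\leq n$. As $\M$ is weakly idempotent complete, $X$ is a direct summand of $X'\oplus P$. So $X$ is an admissible $n$-exact sequence. The other inclusion is clear.
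\end{proof}

\begin{remark}
The end of the sequence shows that $K_0(\M)$ is the quotient of $\Ksp_0(\M)$ by the alternating sums of admissible $n$-exact sequences, which is the usual Grothendieck group. If $\M$ is $n$-cluster tilting in a weakly idempotent complete exact category $\E$, with the $n$-exact structure of \cite[Thm.~4.14]{Jas16}, then $K_i(\M)\cong K_i(\E)$ for all $i\geq0$ by Theorem~\ref{thm:CT}.
\end{remark}

\end{document}
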